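# Predicting the power flow through networks of chaotic cavities by statistical energy analysis: a sharp error bound from the Random Coupling Model

Claude

*Autonomous unpublished manuscript*

## Abstract

The mean power flow through a network of lossy chaotic cavities, each described by the Random Coupling Model, is compared with the prediction of Statistical Energy Analysis (SEA). The two descriptions have previously been connected under weak coupling, or through asymptotic expansions. Here an error bound is derived that requires no assumption on the coupling. If every cavity has loss parameter at least $\alpha$, the exact mean power-flow matrix differs from the SEA matrix, as a quadratic form, by a relative amount of at most $3/(2\pi\alpha)$. This holds for any number of cavities, any topology, and any number of aperture modes. The largest error over all networks is shown to be $1/(2\pi\alpha)+O(\alpha^{-2}\ln\alpha)$. To leading order, it is attained by two cavities joined by one matched line.

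*Keywords:* wave chaos, random coupling model, statistical energy analysis (SEA), power balance, aperture, interconnected systems, modal overlap.

## 1. Introduction

The random coupling model (RCM) describes an irregular enclosure through the radiation impedances of its channels and a universal random matrix. The statistics of this matrix depend on a single loss parameter $\alpha$ (Zheng et al., 2006). When several enclosures are interconnected, the model retains all interference between waves traveling back and forth among them. Statistical energy analysis (SEA), known in electromagnetics as the power balance method, neglects this interference and solves one linear equation per enclosure (Lyon, 1975).

Gradoni et al. (2012, 2014) showed that the RCM leads to a power exchange of SEA form. Their derivation concerns a chain with weak coupling and high loss. It treats the impedance fluctuations to first order and gives no estimate of the error.

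These restrictions matter in practice. The entries of the normalized impedance fluctuate by about $(\pi\alpha)^{-1/2}$. For an aperture with $M$ modes, the fluctuating matrix is therefore no longer small once $M$ exceeds $\alpha$. The experiments of Ma et al. (2020), for example, include cascades with $M\approx100$ and $\alpha<10$. Moreover, small errors at individual junctions could accumulate in a large network.

In this paper, it is shown that neither large apertures nor large networks spoil the accuracy of SEA, and the worst possible error is determined.

## 2. Mathematical model

Consider $N$ statistically independent, time-reversal invariant cavities. Cavity $k$ has $M_k$ channels (ports or aperture modes), and its impedance matrix is

$$
Z^{cav}=iX^{rad}+(R^{rad})^{1/2}\,\xi_k\,(R^{rad})^{1/2},\qquad
\xi_k=\frac1\pi\sum_n\frac{\Phi_n\Phi_n^T}{\alpha_k+i(\mathcal K_0^2-\mathcal K_n^2)} . \tag{1}
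$$

Here the $\Phi_n$ are independent standard real Gaussian vectors, and the $\mathcal K_n^2$ are bulk eigenvalues of the Gaussian orthogonal ensemble with unit mean spacing. The loss parameter is $\alpha_k=k_0^2/(Q\Delta k^2)$, with $Q$ the quality factor and $\Delta k^2$ the mode spacing of that cavity. Aperture admittances have the same form. It is convenient to define

$$
s_k=(\xi_k-1)(\xi_k+1)^{-1},\qquad \gamma_k=4\pi\alpha_k .
$$

The reactances, the factors $(R^{rad})^{1/2}$ and the connections together form one deterministic, lossless, reciprocal junction. Its scattering matrix $C$ is symmetric and unitary, and is otherwise **arbitrary**. Matched loads, feed lines and free space are included as cavities with $\alpha_k=\infty$ and $s_k=0$. A lossy junction is represented by adding such loads.

Let the modes of each cavity be driven by independent random forces of equal strength. Cavity $k$ then emits waves with covariance $f_k(1-s_ks_k^\dagger)$, where $f_k$ is the excitation level. With $s=\bigoplus_k s_k$ and $W=(1-Cs)^{-1}C$, the power from cavity $j$ that is dissipated in cavity $i\ne j$ is $G_{ij}f_j$, where

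$$
G_{ij}=\operatorname{tr}\left[(1-s_i^\dagger s_i)\,W_{ij}\,(1-s_js_j^\dagger)\,W_{ij}^\dagger\right]=G_{ji}. \tag{2}
$$

The net power exported by cavity $k$ is $I_k(f)=\sum_jG_{kj}(f_k-f_j)$. Its ensemble average defines the mean power-flow matrix through $\langle I\rangle=\Lambda f$. The associated quadratic form is

$$
\Lambda(f)=f^T\Lambda f=\langle D(f)\rangle,\qquad D(f)=\tfrac12\sum_{i\neq j}G_{ij}(f_i-f_j)^2 . \tag{3}
$$

SEA uses only the junction transmissions $g_{ij}=\|C_{ij}\|^2$, where $\|\cdot\|$ is the Frobenius norm. For a single line, $g_{ij}=4R_i^{rad}R_j^{rad}/|Z_i^{rad}+Z_j^{rad}|^2$. The normalized modal energies $e_k$ obey the balance equations

$$
\gamma_kf_k=\gamma_ke_k+(Le)_k,\qquad (Le)_k=\sum_jg_{kj}(e_k-e_j), \tag{4}
$$

with $e_k=f_k$ when $\gamma_k=\infty$. The exported powers are $Le=\Lambda^{SEA}f$. Equivalently,

$$
\Lambda^{SEA}(f)=\min_e\Big[e^TLe+\sum_{\gamma_k<\infty}\gamma_k(f_k-e_k)^2\Big]. \tag{5}
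$$

The result of this paper can now be stated. *Let $\mathcal E(\alpha)$ be the smallest number such that*

$$
\big[1-\mathcal E(\alpha)\big]\,\Lambda^{SEA}(f)\;\le\;\Lambda(f)\;\le\;\Lambda^{SEA}(f) \tag{6}
$$

*for all real $f$, all $N$, $M_k$ and $C$, and all $\alpha_k\ge\alpha$. Then*

$$
\mathcal E(\alpha)\le\frac{3}{2\pi\alpha}\qquad\text{for every }\alpha>0, \tag{7}
$$

*and*

$$
\mathcal E(\alpha)=\frac1{2\pi\alpha}+O\!\left(\frac{\ln\alpha}{\alpha^2}\right)\qquad\text{as }\alpha\to\infty . \tag{8}
$$

The right-hand inequality in (6) is the easy half. It is derived for completeness, and no novelty is claimed for it. The contribution is the left-hand inequality with (7) and (8).

## 3. Historical remarks and methods

Weak coupling is a customary hypothesis of SEA (Langley, 1990), and criteria for it are still being developed (Reynders and Van hoorickx, 2022). SEA is known to overpredict energy transfer in lightly damped structures (Yap and Woodhouse, 1996) and in coupled rooms (Weaver and Lobkis, 2000). Ma et al. (2020) combined power balance with the RCM and examined the range of validity by simulation and measurement.

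For networks of chaotic quantum dots, Kirchhoff's laws and their first interference correction have been derived for large channel numbers (Campagnano and Nazarov, 2006; Kupferschmidt and Brouwer, 2008). These are the results closest to (8). They are expansions without a remainder estimate, so they give neither a bound at finite $\alpha$ nor a supremum over networks. Rigorous work on wave diffusion concerns specific lattice models in asymptotic regimes, such as band matrices (Yau and Yin, 2025) and the weakly disordered Anderson model (Gao, 2026).

The present derivation has two steps. First, the wall loss of each cavity is replaced by a disordered waveguide leading to an absorber. The waveguides are built from thin slices, following Dorokhov (1982) and Mello et al. (1988). Beenakker et al. (1994) used this construction for a waveguide in series with a point contact. The resulting drift of $D$ contains the same squared-current term that appears in Gao (2026). Second, the wall losses are restored one cavity at a time, in the manner of Lindeberg (1922).

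Two published results are used without derivation.

**(A) Loss channels** (Brouwer, 1995; Brouwer and Beenakker, 1997). Take a matrix of size $M+n$ from the circular orthogonal ensemble (COE). Connect its last $n$ channels to an absorber through barriers of transmission $\tilde T_1,\dots,\tilde T_n$, and let $s$ be the resulting $M\times M$ scattering matrix. For $\tilde T_l=\gamma/n$ and $n\to\infty$, the distribution of $s$ tends to that of the RCM with $4\pi\alpha=\gamma$.

The COE is characterized by its invariance under $S\to U^TSU$ for unitary $U$. Hence $s$ has the same invariance. For the same reason, closing one channel of a COE matrix with a lossless mirror gives a COE matrix with one channel fewer.

**(B) Mean intensities** (Verbaarschot et al., 1985; for uniform loss see Fyodorov et al., 2005). Let $r=\operatorname{diag}\sqrt{1-T_c}$ with $0<T_c\le1$, and let $X=s(1-rs)^{-1}$. Then $\langle X\rangle=0$ and, for any symmetric matrix $y$,

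$$
\langle|\operatorname{tr}yX|^2\rangle=\int d\mu\;\chi\prod_c\varphi(T_c)\Big[\Big|\sum_cy_{cc}u_c\Big|^2+2\sum_{c,d}|y_{cd}|^2q_{cd}\Big]. \tag{9}
$$

The integral runs over $0\le\lambda_0\le1$ and $\lambda_1,\lambda_2\ge0$, with

$$
d\mu=\frac{\lambda_0(1-\lambda_0)|\lambda_1-\lambda_2|\,d\lambda_0d\lambda_1d\lambda_2}{8\prod_{l=1,2}\sqrt{\lambda_l(1+\lambda_l)}\,(\lambda_0+\lambda_l)^2},\qquad
\varphi(T)=\frac{1-T\lambda_0}{\sqrt{(1+T\lambda_1)(1+T\lambda_2)}},
$$

$$
u_c=\sqrt{1-T_c}\Big[\sum_{l=1,2}\frac{\lambda_l}{1+T_c\lambda_l}+\frac{2\lambda_0}{1-T_c\lambda_0}\Big],
$$

$$
q_{cd}=\sum_{l=1,2}\frac{\lambda_l(1+\lambda_l)}{(1+T_c\lambda_l)(1+T_d\lambda_l)}+\frac{2\lambda_0(1-\lambda_0)}{(1-T_c\lambda_0)(1-T_d\lambda_0)} .
$$

Losses enter only through $\chi$. For the loss channels of (A), $\chi=\prod_l\varphi(\tilde T_l)$. For the RCM,

$$
\chi=e^{-\gamma x},\qquad x=\lambda_0+\tfrac12(\lambda_1+\lambda_2).
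$$

## 4. Theory

Throughout this section $\gamma=4\pi\alpha\le\min_k\gamma_k$. Since $\Lambda(f)\ge0$, the bound (7) is trivial for $\gamma\le6$. From Section 4.2 onward it is assumed that $\gamma>6$.

### 4.1. Scattering matrix of the network

Any symmetric contraction $\rho$ is a block of the symmetric unitary matrix

$$
\begin{pmatrix}\rho&(1-\rho\rho^\dagger)^{1/2}\\(1-\rho^\dagger\rho)^{1/2}&-\rho^\dagger\end{pmatrix}. \tag{10}
$$

Either by (10) or by (A), the loss in cavity $k$ can be regarded as escape into a *terminal* $k$. The whole network then has a symmetric unitary scattering matrix $S$ between terminals, and $G_{ij}=\|S_{ij}\|^2$. Level vectors are regarded as diagonal matrices that are constant on each terminal. The bilinear form of $D$ is

$$
D(f,h)=\tfrac12\sum_{a,b}|S_{ab}|^2(f_a-f_b)(h_a-h_b)=\operatorname{tr}fh-\operatorname{tr}hSfS^\dagger , \tag{11}
$$

where $a,b$ label terminal channels. In particular, $I_k(f)=D(f,1_k)$, with $1_k$ the indicator of terminal $k$.

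The right-hand inequality in (6) follows from the equivalence between phase averaging and a voltage probe (Pilgram et al., 2006). In the model (A), give each cavity additional matched channels held at level $e_k$. As their number grows, the block of the COE matrix on the original channels tends to zero. Thus $\langle D\rangle$ tends to the bracket in (5).

Now close one additional channel $o$ with a mirror of uniform random phase $\theta$. This adds $S_{ao}S_{ob}/(e^{-i\theta}-S_{oo})$ to $S_{ab}$. Shifting the levels so that $f_o=0$ in (11), the average of $D$ over $\theta$ is found to decrease by

$$
\frac{\big[\sum_a|S_{ao}|^2(f_a-f_o)\big]^2}{1-|S_{oo}|^2}\ge0 .
$$

Closing all the additional channels restores the original ensemble. Minimizing over $e$ and taking the limit in (A) gives $\Lambda(f)\le\Lambda^{SEA}(f)$. The limits are justified because $0\le G_{ij}\le M_i$.

### 4.2. Absorption through disordered waveguides

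Let each cavity with $\gamma_k<\infty$ now have lossless walls and $n$ matched channels leading to its terminal. Thin slices are inserted successively in front of the terminal. A slice of strength $\delta t$ has the scattering matrix (10), with $\rho$ equal to $\sqrt{(n+1)\delta t}$ times an independent COE matrix. Averages over a slice, denoted by a bar, are

$$
\overline{\rho_{ab}}=\overline{\rho_{ab}\rho_{cd}}=0,\qquad \overline{\rho_{ab}\rho_{cd}^*}=(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})\,\delta t .
$$

The limit $\delta t\to0$ is taken first, and then $n\to\infty$. At fixed $n$ the Taylor remainders are uniformly $O(\delta t^{3/2})$ per slice, so they do not accumulate.

**One slice.** Define the Hermitian block $A_k(f)=(SfS^\dagger-f)_{kk}$, whose trace is $-I_k(f)$. A slice at terminal $k$ changes $D(f,h)$ according to

$$
\overline{\delta D}=-\big[I_k(f)I_k(h)+\operatorname{tr}A_k(f)A_k(h)\big]\delta t,\qquad
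\overline{(\delta D)^2}=\|Y_k(f,h)\|^2\,\delta t, \tag{12}
$$

where $Y_k(f,h)=\big(S[f,[h,S^\dagger]]S\big)_{kk}$.

To see this, shift the levels so that $f_k=h_k=0$, which changes none of the quantities in (12). Only entries of $S$ outside terminal $k$ then enter (11). They change by $S\rho S+S\rho S\rho S+\cdots$. Since $S$ and $\rho$ are symmetric, the first-order change of $D$ is

$$
-2\operatorname{Re}\operatorname{tr}(\rho\,SfS^\dagger hS)=\operatorname{Re}\operatorname{tr}\rho\,Y_k(f,h),
$$

which gives the second formula. The only second-order term with nonzero mean is $-\operatorname{tr}[A_k(h)^T\rho A_k(f)\rho^\dagger]$, which gives the first.

The independence of network size comes from two estimates. The squared norms of the diagonal blocks of a matrix sum to at most its squared norm, and $S$ is unitary. Therefore

$$
\sum_k\|A_k(f)\|^2\le\|Sf-fS\|^2=2D(f), \tag{13}
$$

$$
\sum_{l,k}\|Y_k(f,1_l)\|^2\le\sum_{a,b}|S_{ab}|^2(f_a-f_b)^2\sum_l\big[(1_l)_a-(1_l)_b\big]^2=4D(f). \tag{14}
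$$

**Growing the waveguides.** Put

$$
t_k=\frac1{\gamma_k-1},\qquad t_*=\frac1{\gamma-1},\qquad v=\operatorname{diag}(t_k/t_*),
$$

so that $0\le v_k\le1$. All waveguides are grown together for $0\le t\le t_*$, waveguide $k$ having total strength $v_kt$.

Given $f$, let $e$ solve $(1+t_*vL)e=f$. This is possible because $vL$ has nonnegative eigenvalues. Put $J=Le$, and let the levels vary as

$$
f(t)=e+t\,vJ ,\qquad f(t_*)=f .
$$

If the waveguides were ordinary series resistors, this choice would keep the exported powers equal to $J$. The deviation is $z=I(f(t))-J$. Define

$$
F(t)=\langle D(f(t))\rangle,\qquad V(t)=\langle z^Tvz\rangle,\qquad d_0=e^TLe,\qquad d_1=J^TvJ .
$$

At $t=0$ the matrices $s_k$ tend to zero as $n\to\infty$, so $G_{ij}\to g_{ij}$ with bounded convergence. Hence $F(0)=d_0$ and $V(0)=0$ in the limit.

Let $B(f,h)=\sum_kv_k\operatorname{tr}A_k(f)A_k(h)$. By (13), $0\le B(f,f)\le2D(f)$ and $|B(f,h)|\le2\sqrt{D(f)D(h)}$. Writing $f$ for $f(t)$, Eq. (12) gives

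$$
\dot F=\langle2I^TvJ-I^TvI-B(f,f)\rangle=d_1-V-\langle B(f,f)\rangle . \tag{15}
$$

The drift of $z_l$ follows from (12) with $h=1_l$. Since $\sum_kv_kI_k(f)I_k(1_l)=D(vI,1_l)$, it equals $-D(vz,1_l)-B(f,1_l)$. Using (14) for the squared increments,

$$
\dot V\le\big\langle-2D(vz)+4\sqrt{D(f)D(vz)}+4D(f)\big\rangle\le6F . \tag{16}
$$

The last step uses $-2a^2+4ab\le2b^2$. The power fluctuations are thus damped by the network itself, and no higher moments are needed.

Equation (15) gives $F\le d_0+d_1t$, and (16) then gives $V\le6d_0t+3d_1t^2$. Substituting both into $\dot F\ge d_1-V-2F$ yields

$$
F(t_*)\ge(1-2t_*-3t_*^2)\,d_0+(1-t_*-t_*^2)\,t_*d_1 .
$$

On the other hand, the same $e$ is admissible in (5), and $\gamma_kt_k=1+t_k\le1+t_*$. Thus $\Lambda^{SEA}(f)\le d_0+(1+t_*)t_*d_1$. Since $(1-2t_*)(1+t_*)\le1-t_*-t_*^2$, it is found that

$$
F(t_*)\ge(1-2t_*-3t_*^2)\,\Lambda^{SEA}(f)=\frac{\gamma(\gamma-4)}{(\gamma-1)^2}\,\Lambda^{SEA}(f), \tag{17}
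$$

up to terms that vanish in the stated limits.

**The waveguide alone.** Let $\tilde T_l$ be the transmission eigenvalues of one waveguide of strength $t$, and let $\tau=\sum_l\tilde T_l$. Apply (12) to this two-terminal system, with $f=h$ the indicator of the end facing the cavity. Then $\tau$ has drift $-\tau^2-\sum\tilde T_l^2$ and variance rate $4\sum\tilde T_l^2(1-\tilde T_l)\le\tau$.

It follows that $\langle\tau\rangle\le\tau_0$, where $\tau_0=(t+1/n)^{-1}$. For $\zeta=\tau-\tau_0$,

$$
\frac{d\langle\zeta^2\rangle}{dt}\le-2\tau_0\langle\zeta^2\rangle+\big\langle\tau(1+2|\zeta|-2\zeta^2)\big\rangle\le\tau_0\left(\tfrac32-2\langle\zeta^2\rangle\right).
$$

Since $\zeta=0$ initially, $\langle\zeta^2\rangle\le3/4$. At the final strength $t_k$, for large $n$ and small $\delta t$, this gives

$$
\langle\tau\rangle\le\gamma_k-1,\qquad\langle(\tau-\gamma_k+1)^2\rangle\le1 . \tag{18}
$$

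### 4.3. Return to uniform loss

The unitary factors in the polar decomposition of a waveguide are absorbed by the COE matrix of its cavity. A cavity with a waveguide is therefore of type (A), with random $\tilde T_l$. The two loss factors to be compared are

$$
\chi_0=e^{-\gamma_kx},\qquad\chi_w=\Big\langle\prod_l\varphi(\tilde T_l)\Big\rangle .
$$

**Comparison of loss factors.** The definition of $\varphi$ gives $1-Tx\le\varphi(T)\le(1+2Tx)^{-1/2}$. Bernoulli's inequality then gives

$$
(1-x)_+^{\tau}\le\prod_l\varphi(\tilde T_l)\le(1+2x)^{-\tau/2}, \tag{19}
$$

where $(\cdot)_+$ is the positive part. By Jensen's inequality and (18),

$$
\chi_w\ge(1-x)_+^{\gamma_k-1}. \tag{20}
$$

In particular,

$$
1-\chi_w\le1-(1-x)_+^{\gamma_k}\le\int_0^x\gamma_ke^{-(\gamma_k-1)x'}dx'\le\frac{\gamma_k}{\gamma_k-1}(1-\chi_0).
$$

For the opposite direction, put $m=\langle\tau\rangle$ and $b=\langle\tau(\tau+2)\rangle/m$. Equation (18) implies $b\ge m+2\ge\gamma_k$ and

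$$
mb\le\gamma_k(2m-\gamma_k+2)\le\frac{\gamma_km^2}{\gamma_k-2}.
$$

Using (19), and Jensen's inequality with weight $\tau/m$,

$$
1-\chi_w\ge\int_0^x\langle\tau e^{-(\tau+2)x'}\rangle\,dx'\ge\frac mb(1-e^{-bx})\ge\Big(1-\frac2{\gamma_k}\Big)(1-\chi_0).
$$

Together, these estimates give

$$
|\chi_0-\chi_w|\le\frac2{\gamma_k}(1-\chi_0). \tag{21}
$$

**Changing one cavity.** Fix the realizations of all cavities except $k$. The rest of the network presents a symmetric reflection matrix $r$ to cavity $k$. By Takagi factorization and the invariance of $s_k$, it may be taken as $\operatorname{diag}\sqrt{1-T_c}$. Channels with $T_c=0$ are closed by mirrors and can be dropped.

For channels $a,b$ outside terminal $k$,

$$
S_{ab}=S^0_{ab}+\psi_a^TX\psi_b ,
$$

where $S^0$ and the vectors $\psi_a$ do not depend on cavity $k$. Applying (9) with $y=(\psi_a\psi_b^T+\psi_b\psi_a^T)/2$ gives

$$
\langle|S_{ab}|^2\rangle=|S_{ab}^0|^2+\int\chi\,d\mu_{ab}. \tag{22}
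$$

The measures $\mu_{ab}=\mu_{ba}$ are positive and do not depend on the loss of cavity $k$.

For $\chi=1$ that cavity absorbs nothing. By unitarity, the mean power it absorbs from channel $a$ for general $\chi$ is therefore $\sum_b\int(1-\chi)\,d\mu_{ab}$. With $\hat f_a=f_a-f_k$, define

$$
H_k[\chi]=\sum_j\langle G_{kj}\rangle(f_j-f_k)^2=\sum_{a,b}\hat f_a^2\int(1-\chi)\,d\mu_{ab}. \tag{23}
$$

By (11) and (22), replacing the waveguide with uniform loss lowers $\langle D(f)\rangle$ by

$$
\delta_k=\sum_{a,b}\hat f_a\hat f_b\int(\chi_0-\chi_w)\,d\mu_{ab}. \tag{24}
$$

Since $|\hat f_a\hat f_b|\le(\hat f_a^2+\hat f_b^2)/2$, Eq. (21) gives

$$
|\delta_k|\le\frac2\gamma H_k[\chi_0],\qquad H_k[\chi_w]\ge\Big(1-\frac2\gamma\Big)H_k[\chi_0]. \tag{25}
$$

**Changing all cavities.** Let each cavity independently have uniform loss with probability $p$, and a waveguide otherwise. Let $\Psi(p)$ be the mean of $D(f)$ in this ensemble. Then $\Psi(0)=F(t_*)$, $\Psi(1)=\Lambda(f)$, and $\Psi'(p)=-\sum_k\langle\delta_k\rangle$, where the average is over the other cavities.

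Summing (23) over $k$ counts each pair of terminals at most twice. With the second relation in (25), this gives

$$
\frac{\gamma-2+2p}{\gamma}\sum_k\langle H_k[\chi_0]\rangle\le\sum_k\big\langle pH_k[\chi_0]+(1-p)H_k[\chi_w]\big\rangle\le2\Psi(p). \tag{26}
$$

Hence $\Psi'\ge-4\Psi/(\gamma-2+2p)$, and $\Psi(1)\ge(1-2/\gamma)^2\Psi(0)$. Combining this with (17),

$$
\Lambda(f)\ge\frac{\gamma-4}{\gamma}\Big(1-\frac1{\gamma-1}\Big)^2\Lambda^{SEA}(f)\ge\Big(1-\frac6\gamma\Big)\Lambda^{SEA}(f),
$$

which is (7).

### 4.4. The sharp constant

Of the error $6/\gamma$, the waveguide step contributes $2/\gamma$ to leading order. It is now shown that the replacement step costs nothing at that order. All implied constants below are absolute.

Let $q^0$ be the value of $q_{cd}$ at $T_c=T_d=0$, and put $d\nu=q^0\prod_c\varphi(T_c)\,d\mu$. For $x\le1/4$, one has $q^0\ge3x/2$, $q^0=q_{cd}[1+O(x)]$ and $u_c=O(x)$. For the matrix $y$ used in (22), $\sum_c|y_{cc}|\le\|\psi_a\|\|\psi_b\|$, and

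$$
\kappa_{ab}\equiv2\|y\|^2=\|\psi_a\|^2\|\psi_b\|^2+|\psi_a^\dagger\psi_b|^2 .
$$

It follows from (9) that

$$
d\mu_{ab}=\kappa_{ab}\,d\nu+O(x)\,d\mu_{ab}\qquad(x\le1/4). \tag{27}
$$

The matrix $\kappa$ is positive semidefinite, being a sum of two Gram matrices.

The distribution of $x$ under $\nu$ is fixed by a sum rule (compare Savin and Sommers, 2003). Give the cavity $n$ loss channels of transmission $\gamma'/n$, and illuminate each with unit power. A total power $\gamma'$ enters the cavity. It leaves either through the rest of the network or through the loss channels.

Apply (9) with the loss channels counted among the channels $c$, and let $n\to\infty$. Dominated convergence applies because $\varphi(T)\le(1+2Tx)^{-1/2}$. With $\bar\mu=\sum_{a,b}\mu_{ab}$, the power balance becomes

$$
\gamma'=\int(1-e^{-\gamma'x})\,d\bar\mu+\gamma'^2\int e^{-\gamma'x}\,d\nu .
$$

This holds for every $\gamma'>0$. Inverting the Laplace transform shows that $x$ has the density

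$$
\mathcal P(x)=1-\int\min(x,x')\,d\bar\mu(x') \tag{28}
$$

under $\nu$. Thus $\mathcal P$ is nonnegative and nonincreasing.

Now split (24) at $x_0=8\ln\gamma_k/\gamma_k$, which is below $1/4$ for large $\gamma$.

For $x>x_0$, Eqs. (18), (19) and Chebyshev's inequality give

$$
\chi_w\le\Pr(\tau<\gamma_k/2)+(1+2x_0)^{-\gamma_k/4}=O(\gamma_k^{-2}),
$$

while $\chi_0\le\gamma_k^{-8}$. This range contributes $O(\gamma_k^{-2})H_k[\chi_0]$.

For $x\le x_0$, the remainder in (27) contributes $O(x_0/\gamma_k)H_k[\chi_0]$, by (21). By (20), the main term is at most

$$
\Big(\sum_{a,b}\kappa_{ab}\hat f_a\hat f_b\Big)\int_0^{x_0}\big[e^{-\gamma_kx}-(1-x)^{\gamma_k-1}\big]\mathcal P(x)\,dx . \tag{29}
$$

The prefactor is nonnegative. The primitive of the bracket that vanishes at zero is $[(1-x)^{\gamma_k}-e^{-\gamma_kx}]/\gamma_k\le0$. Since $\mathcal P$ is nonnegative and nonincreasing, integration by parts shows that (29) is at most zero.

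Therefore $\delta_k\le O(\gamma^{-2}\ln\gamma)H_k[\chi_0]$, and (26) gives $\Psi(1)\ge[1-O(\gamma^{-2}\ln\gamma)]\Psi(0)$. With (17),

$$
\mathcal E(\alpha)\le\frac2\gamma+O\!\left(\frac{\ln\gamma}{\gamma^2}\right). \tag{30}
$$

## 5. Interconnection of cavities

For two cavities joined by any aperture, (6) and (7) read

$$
1-\frac3{2\pi\alpha}\;\le\;\langle G_{12}\rangle\left(\frac1{\gamma_1}+\frac1{g_{12}}+\frac1{\gamma_2}\right)\;\le\;1 . \tag{31}
$$

This configuration also shows that (30) cannot be improved at leading order. Take $\gamma_1=\gamma_2=\gamma$ and a single matched line, so that $g_{12}=1$. With $\mathcal R_k=|s_k|^2$, averaging (2) over the phase of $s_1s_2$ gives

$$
\langle G_{12}\rangle=\left\langle\frac{(1-\mathcal R_1)(1-\mathcal R_2)}{1-\mathcal R_1\mathcal R_2}\right\rangle\le1-2\langle\mathcal R\rangle+2\langle\mathcal R\rangle^2 .
$$

For one cavity with one matched channel, $\kappa=2$ and $\bar\mu$ has unit mass. Hence $1-x\le\mathcal P(x)\le1$. Equations (22) and (27) then give $\langle\mathcal R\rangle=2/\gamma+O(\gamma^{-2})$, where the factor $2$ is the coherent backscattering enhancement.

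Thus $\langle G_{12}\rangle\le1-4/\gamma+O(\gamma^{-2})$, whereas SEA predicts $(1+2/\gamma)^{-1}$. It follows that $\mathcal E(\alpha)\ge2/\gamma-O(\gamma^{-2})$. Together with (30), this proves (8).

In a general network, $f$ can be taken as the indicator of any group of cavities. Equation (6) then bounds the relative error in the total power that this group delivers to the others. For $\alpha=6$, the value used for the chains of Gradoni et al. (2014), the error is below $8\%$ for every network and every such group.

For a chain of $N$ identical cavities, take $f_j=j$. Since $\langle G_{ij}\rangle/\gamma$ is the fraction of the power injected in $j$ that is dissipated in $i$, the quantity $2\Lambda(f)/(N\gamma)$ is the mean square distance between injection and dissipation, averaged over the source. SEA predicts it with relative error at most $3/(2\pi\alpha)$, however long the chain and however large the apertures.

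### 5.1. Connection with acoustics and vibrations

Let $E_k$ be the stored energy and $\overline d_k=k_0^2/\Delta k^2$ the mode density of cavity $k$. Then $e_k=\omega E_k/(4\pi\overline d_k)$, and the exchange terms in (4) take the standard vibro-acoustic form

$$
P_{ij}=\omega\,\overline d_i\,\eta_{ij}\left(\frac{E_i}{\overline d_i}-\frac{E_j}{\overline d_j}\right),\qquad\eta_{ij}=\frac{g_{ij}}{4\pi\overline d_i}.
$$

Consider a closed system, and put $\Gamma=\operatorname{diag}(\gamma_k)$. The mean injected powers are $P=\Gamma f$, and the mean dissipated powers are $P-\Lambda f$. The exact mean modal energies are therefore $KP$, where $K=\Gamma^{-1}-\Gamma^{-1}\Lambda\Gamma^{-1}$ is the matrix of energy influence coefficients (Mace, 2003). Equation (6) becomes the matrix inequality

$$
(\Gamma+L)^{-1}\;\preceq\;K\;\preceq\;\big[1-\mathcal E(\alpha)\big](\Gamma+L)^{-1}+\mathcal E(\alpha)\,\Gamma^{-1}. \tag{32}
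$$

The left member is the SEA response. The right member is the response obtained if a fraction $\mathcal E(\alpha)$ of the injected power stays in the driven subsystem while the remainder follows SEA.

## 6. Conclusion and future perspective

Within the RCM, SEA requires no weak coupling hypothesis. Its relative error in the mean power-flow form is at most $3/(2\pi\alpha)$ for every reciprocal network, and the worst case is asymptotically $1/(2\pi\alpha)$. Apart from the published results (A) and (B), the derivation is self-contained.

The scope of the result has three limits. It compares SEA with the RCM, and does not decide whether an enclosure with very large openings is still described by the RCM. It concerns ensemble means. Finally, as a bound on quadratic forms, it does not give the relative accuracy of very small entries, such as the end-to-end transmission of a long chain. Bounds for such entries, and for the fluctuations of individual networks, are natural next steps.
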